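\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}

\newcommand{\C}{\mathbb C}
\newcommand{\cD}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\dlog}{dlog}

\title{\bf Walks in the quarter plane:\\ Kreweras' chain with arbitrary reflections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Markov chain on the quadrant whose steps are West, South and
North-East. Bousquet-M\'elou computed its law when the probabilities on the
axes are proportional to those in the interior. The generating function is
then D-finite, and it is algebraic only if the chain is symmetric. We remove
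the proportionality assumption and classify the law for all positive values of
the probabilities:

-- the complete generating function is always D-algebraic;

-- it is D-finite for exactly five families of chains, and algebraic for
exactly two of them, both of which contain non-symmetric chains;

-- the generating functions of the transition probabilities between two given
states are either all D-finite or all non-D-finite, and an explicit condition
tells which.

\noindent
We also determine when the return probabilities at the origin have an algebraic
generating function. The proofs combine a constant term formula for the law
with a monodromy computation.
\end{abstract}

\section{Introduction}

Consider a particle in the quadrant $\mathbb N^2$ that moves West, South or
North-East with probabilities $1/2$, $1/3$ and $1/6$. On the $x$-axis it goes
West with probability $p'$, on the $y$-axis it goes South with probability
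$q''$, and its only other move from an axis is North-East. The nature of its law
depends strongly on $p'$ and $q''$:
\begin{center}
\begin{tabular}{c|l|l}
$(p',q'')$ & series of returns to the origin & complete generating function\\
\hline
$(3/4,\,2/3)$ & algebraic & D-finite, transcendental\\
$(3/5,\,4/5)$ & algebraic & algebraic\\
$(6/7,\,1/3)$ & D-finite, transcendental & D-algebraic, not D-finite\\
$(1/2,\,1/2)$ & D-algebraic, not D-finite & D-algebraic, not D-finite
\end{tabular}
\end{center}
The first line is due to Bousquet-M\'elou~\cite{BM}. The other three are
instances of the results of this paper.

Walks with these three steps were counted by Kreweras~\cite{Kr}, and
Gessel~\cite{Ge86} showed that their generating function is algebraic. Flatto
and Hahn~\cite{FH} found an algebraic stationary distribution in a related
queueing problem. Bousquet-M\'elou~\cite{BM} unified these results and obtained
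the law of the chain at all times. She assumed that on each axis the forbidden
step is simply deleted and the other two probabilities are renormalized. Under
this assumption the return series is algebraic. The complete generating
function is D-finite, and is algebraic if and only if West and South steps are
equally likely.

The closest later work concerns walks with \emph{interacting boundaries}, which
receive a weight at each visit to an axis~\cite{BOR}. For Kreweras' steps,
Beaton, Owczarek and Xu~\cite{BOX} proved that the return series is algebraic
and the complete series is D-finite. Bostan, Kauers and Verron~\cite{BKV}
proved that the latter is transcendental when the two axes have different
weights. (See~\cite{Bo} for step sets of genus zero.) A weight per visit
multiplies the two steps leaving a boundary point by the same factor, so these
models retain the proportionality assumption of~\cite{BM}. Other reflections
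have been studied for stationary distributions~\cite{FIM}, for the number of
boundary contacts~\cite{HR}, and for Brownian motion in a wedge, whose
stationary distribution is classified in~\cite{BEFHR}.

Here we let the two reflections be arbitrary, and determine the nature of the
time-dependent law. The results are stated in Section~\ref{sec:results}. In
Section~\ref{sec:solution} we express the law as a quotient of two constant
terms. Section~\ref{sec:sym} introduces a determinant that governs the
classification, Section~\ref{sec:periods} contains the transcendence arguments,
and Section~\ref{sec:proofs} completes the proofs.

Several of our tools are classical. The change of variables of
Lemma~\ref{lem:UV} is a form of the conformal gluing of Fayolle, Iasnogorodski
and Malyshev~\cite[Ch.~5]{FIM}, or of the invariants of Bernardi,
Bousquet-M\'elou and Raschel~\cite{BBR}. It is built on the factorization of the
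discriminant used in~\cite{BM}. The factorization~\eqref{eq:WH} is of
Wiener--Hopf type, as in~\cite{Ge80}. Taking norms and traces over the group of
the walk comes from~\cite[Ch.~4]{FIM}, and Lemma~\ref{lem:PL} is a variant of
the Picard--Lefschetz formula.

\medskip
We end this introduction with some terminology. A convergent series in several
variables is \emph{D-finite} if its partial derivatives span a
finite-dimensional space over the rational functions. It is \emph{D-algebraic}
if they generate a field of finite transcendence degree. Algebraic series and
their logarithms are D-finite. D-finite series are closed under sums, products,
algebraic substitutions, diagonals, Hadamard products, extraction of positive
parts and well-defined specializations~\cite{Li88,Li89}. D-algebraic functions
are closed under field operations, differentiation, exponentiation and
composition with algebraic functions. We denote by $\cD$ the ring of convergent
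Puiseux series in a variable $\tau$ that are D-finite (finitely many negative
exponents are allowed). We write $F\equiv G$ if $F-G$ is an algebraic function
of $\tau$.

\section{Probability: the chain and the nature of its law}\label{sec:results}

From a point $(i,j)$ with $i,j>0$, the chain moves West, South or North-East
with probabilities $p,q,r$. From $(i,0)$ with $i>0$, it moves West or
North-East with probabilities $p',r'$. From $(0,j)$ with $j>0$, it moves South
or North-East with probabilities $q'',r''$. From the origin, denoted $0$, it
moves to $(1,1)$. These seven numbers are positive, and
$p+q+r=p'+r'=q''+r''=1$. We make no other assumption.

For two states $s$ and $e$, let $p_{s,e}(n)$ be the probability of going from
$s$ to $e$ in $n$ steps. Define
$$
G_{s,e}(t)=\sum_{n\ge0}p_{s,e}(n)t^n,\qquad
P(x,y;t)=\sum_{i,j\ge0}G_{0,(i,j)}(t)\,x^iy^j .
$$
We describe the reflections by the ratios
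$$
\alpha=\frac{r'/p'}{r/p},\qquad \beta=\frac{r''/q''}{r/q},
$$
which are arbitrary positive numbers. Five families of chains play a special
role:
\begin{itemize}
\item[(F1)] $\alpha=\beta=1$;
\item[(F2)] $\alpha\beta=1$ and $\alpha(q-r)=p-r$;
\item[(F3)] $\alpha+\beta=1$;
\item[(F4)] $1/\alpha+1/\beta=1$ and $p/\alpha+q/\beta=1-2r$;
\item[(F5)] $\beta=1$ and $(\alpha,q)\in\{(1/2,p),(2,r)\}$, or
$\alpha=1$ and $(\beta,p)\in\{(1/2,q),(2,r)\}$.
\end{itemize}
The family (F1) is the one solved in~\cite{BM}.

\begin{Theorem}[The complete law]\label{thm:complete}
The series $P(x,y;t)$ is always D-algebraic. It is D-finite if and only if one
of {\rm(F1)--(F5)} holds. It is algebraic if and only if {\rm(F2)} or
{\rm(F5)} holds.
\end{Theorem}

For the individual series $G_{s,e}$, the D-finite region is larger. Let
$$
\Gamma=p\beta(1-\alpha)+q\alpha(1-\beta)+r\alpha\beta(1-\alpha)(1-\beta).
$$
The hypersurface $\Gamma=0$ contains (F1), (F2) and (F4).

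\begin{Theorem}[Transitions between two states]\label{thm:point}
If $\Gamma=0$, or if {\rm(F3)} or {\rm(F5)} holds, then $G_{s,e}(t)$ is
D-finite for all states $s$ and $e$. Otherwise no series $G_{s,e}(t)$ is
D-finite.

The return series $G_{0,0}(t)$ is algebraic if and only if one of {\rm(F1)},
{\rm(F2)}, {\rm(F3)}, {\rm(F5)} holds.
\end{Theorem}

The four lines of the table in the introduction correspond to
$(\alpha,\beta)=(1,1)$, $(2,1/2)$, $(1/2,4)$ and $(3,2)$.

\section{Enumeration: an exact solution}\label{sec:solution}

\subsection{The functional equation}

Put $a=p'/p$, $b=r'/r$, $c=q''/q$ and $d=r''/r$, so that
\begin{equation}\label{eq:abcd}
b=\alpha a,\qquad d=\beta c,\qquad 1/a=p+r\alpha,\qquad 1/c=q+r\beta .
\end{equation}
We give weights $a,b$ to the West and North-East steps that start from the
positive $x$-axis, weights $c,d$ to the South and North-East steps that start
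from the positive $y$-axis, and weight $1/r$ to the step that starts from the
origin. Let $H_{s,e}(\tau)$ count weighted walks from $s$ to $e$, with $\tau$
marking North-East steps. For $s=(i,j)$ and $e=(i',j')$,
$$
G_{s,e}(t)=(pt)^{i-i'}(qt)^{j-j'}H_{s,e}(pqrt^3).
$$
Hence it suffices to study the series $H_{s,e}$.

Fix $e$ and write $H_{ij}$ for $H_{(i,j),e}$. Let $\mathbf 1_{ij}$ be $1$ if
$e=(i,j)$ and $0$ otherwise. Removing the first step of a walk gives, for
$i,j\ge1$,
\begin{equation}\label{eq:rec}
\begin{aligned}
H_{ij}&=\mathbf 1_{ij}+H_{i-1,j}+H_{i,j-1}+\tau H_{i+1,j+1},&
H_{i0}&=\mathbf 1_{i0}+aH_{i-1,0}+b\tau H_{i+1,1},\\
H_{00}&=\mathbf 1_{00}+\tau H_{11}/r,&
H_{0j}&=\mathbf 1_{0j}+cH_{0,j-1}+d\tau H_{1,j+1}.
\end{aligned}
\end{equation}
Read backwards, these equations determine all the $H_{ij}$ from their values on
the axes, by affine formulas whose coefficients are Laurent polynomials in
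$\tau$. Set
$$
f(u)=\frac1b\sum_{i\ge1}H_{i0}u^i,\qquad g(v)=\frac1d\sum_{j\ge1}H_{0j}v^j,
$$
$$
\ell_0=r-\frac u\alpha-\frac v\beta,\qquad \ell_1=1-au-bv,\qquad \ell_2=1-du-cv .
$$
Let $\rho_e$ be $r$, $u^i/b$, $v^j/d$ or $u^iv^j$ according as $e$ is $0$,
$(i,0)$, $(0,j)$ or $(i,j)$, with $i,j\ge1$. Multiply the equation for $H_{ij}$
by $\rho_{(i,j)}$ and sum over all $i,j\ge0$. This gives
$$
\Big(1-u-v-\frac\tau{uv}\Big)\sum_{i,j\ge1}H_{ij}u^iv^j
+\ell_1f(u)+\ell_2g(v)+\ell_0H_{00}=\rho_e .
$$
All these series converge near the origin. To cancel the kernel we set, from
now on,
$$
w=1-u-v,\qquad \tau=uvw,\qquad J=uv+vw+wu,\qquad \delta=(u-v)(v-w)(u-w).
$$
We obtain the following identity in $\C[[u,v]]$:
\begin{equation}\label{eq:main}
\ell_1f(u)+\ell_2g(v)=\rho_e-H_{0,e}\,\ell_0 .
\end{equation}
The coefficients of a ``function of $u$'', such as $f(u)$, are always allowed
to depend on $\tau$. For instance $J=u-u^2+\tau/u$ is a rational function of
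$u$, and also of $v$.

\subsection{A change of variables}

\begin{Lemma}\label{lem:UV}
There are algebraic series $\mu(\tau)=O(\tau)$, $\nu(\tau)=\tau+O(\tau^2)$ and
$I(z)\in z\C[[z,\tau]]$, the last with linear part $z$, such that $U=I(u)$ and
$V=I(v)$ satisfy
$$
UV=\nu,\qquad U+V=J-\mu .
$$
\end{Lemma}

\begin{proof}
Let $k=4\tau+\cdots$ be defined by $k(1-k)^2=4\tau$. Put $\mu=k(3k-2)/8$,
$\nu=k(4-3k)^3/256$, $J(z)=z-z^2+\tau/z$ and
$$
W(z)=\Big(z-\frac k2-\frac{k(1-k)}{4z}\Big)\sqrt{(1-k)^2-(2-k)z+z^2}.
$$
Expanding shows that $W(z)^2=(J(z)-\mu)^2-4\nu$ and $W(z)=-\tau/z+\mu+O(z)$.
Thus $I(z)=(J(z)-\mu+W(z))/2$ lies in $z\C[[z,\tau]]$. It equals $z(1-z)$ when
$\tau=0$. The series $W(u)=2U-J+\mu$ and $W(v)=2V-J+\mu$ of $\C[[u,v]]$ have
the same square, and their linear parts are $u-v$ and $v-u$. So they are
opposite, and both identities follow.
\end{proof}

Consequently $\C[[u,v]]=\C[[U,V]]$, and each $F$ in this ring can be written
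uniquely as
$$
F=F^+(U)+\CT F+F^-(V),\qquad F^\pm(z)\in z\C[[z,\tau]],\quad \CT F\in\C[[\tau]].
$$
The \emph{constant term} $\CT F$ is unchanged when $u$ and $v$ are exchanged.
If $F$ is D-finite, so are its three parts.

We shall also use an analytic description. Fix a small $\epsilon_0>0$ and take
$\tau\ne0$ much smaller. On the Riemann sphere with coordinate $U$, put
$V=\nu/U$. The sphere is covered by the \emph{$U$-disc} $|U|<\epsilon_0$, on
which $u$ is holomorphic, and the \emph{$V$-disc} $|V|<\epsilon_0$, on which
$v$ is holomorphic. Their intersection is an annulus lying on the curve
$uvw=\tau$. If $\gamma$ is a simple loop going positively around this annulus,
then
\begin{equation}\label{eq:CT}
\CT F=\frac1{2\pi i}\oint_\gamma F\,\frac{\dd U}U,\qquad
\CT\big((U-V)F\big)=\frac1{2\pi i}\oint_\gamma F\,\dd J .
\end{equation}
We use these formulas also when $F$ is algebraic and meromorphic on the
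annulus, with $\gamma$ avoiding the poles. Another choice of $\gamma$ then only
adds algebraic residues.

\subsection{The solution}

Let $R=\ell_2/\ell_1$. Splitting $\log R$ into its three parts gives a
factorization
\begin{equation}\label{eq:WH}
R=\lambda\,\frac{\varphi(U)}{\chi(V)},\qquad
\varphi(0)=\chi(0)=1,\quad \lambda=1+O(\tau).
\end{equation}
The series $\log\varphi$ and $\log\chi$ are D-finite. In particular the
coefficients $\varphi_n$ and $\chi_n$ of $\varphi$ and $\chi$ belong to $\cD$.
Define
\begin{equation}\label{eq:M}
M=\frac1{\ell_1\varphi(U)}=\frac\lambda{\ell_2\chi(V)},\qquad
N=\CT(\ell_0M)=r+O(\tau).
\end{equation}

\begin{Theorem}[The law of the chain]\label{thm:sol}
For every state $e$,
$$
H_{0,e}=\frac{\CT(\rho_eM)}N .
$$
Moreover, with $F=(\rho_e-H_{0,e}\ell_0)M$, we have $f=\varphi F^+$ and
$\lambda g=\chi F^-$. Together with~\eqref{eq:rec}, this determines $H_{s,e}$
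for all $s$.
\end{Theorem}

\begin{proof}
Multiplying~\eqref{eq:main} by $M$ gives $f/\varphi+\lambda g/\chi=F$. The
first term contains only positive powers of $U$, and the second only positive
powers of $V$.
\end{proof}

Let
$$
Q(x,y)=\CT\frac M{(1-xu)(1-yv)} .
$$
The coefficient of $x^iy^j$ in $Q$ is $O(\tau^{\max(i,j)})$. By
Theorem~\ref{thm:sol}, $P$ is obtained from $Q/N$ by multiplying the terms on
the axes by constants and replacing $(x,y,\tau)$ by
$(x/(pt),y/(qt),pqrt^3)$. So $P$ is algebraic, or D-finite, if and only if
$Q/N$ is. We also have the following consequence.

\begin{Corollary}\label{cor:DF}
Assume that $N$ is algebraic and that, for every polynomial $\rho(u,v)$, the
coefficients of $\rho M$ as a Laurent series in $U$ belong to $\cD$. Then all
the series $G_{s,e}$ are D-finite. If both $M$ and $N$ are algebraic, these
assumptions hold, and $P$ is D-finite as well.
\end{Corollary}

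Our algebraicity statements all come from the next lemma.

\begin{Lemma}\label{lem:alg}
\begin{itemize}
\item[\rm(i)] If $F$ is algebraic and is meromorphic on one of the two discs,
then $\CT F$ is algebraic. The same holds if $F$ is any rational function of
$u$ and $v$, with coefficients that may be algebraic in $\tau$ and in further
parameters.
\item[\rm(ii)] The series $\lambda$ and $\varphi(z)/\chi(z)$ are always
algebraic. If $R$ or $R^2$ is the product of a rational function of $u$, a
rational function of $v$, and a rational function symmetric in $u$ and $v$,
then $\varphi$, $\chi$ and $M$ are algebraic.
\end{itemize}
\end{Lemma}

\begin{proof}
(i) The first claim follows from the residue theorem. For the second, we may
assume that $F$ is symmetric in $u$ and $v$. Since $u+v=1-w$ and $uv=\tau/w$, it
is then a rational function $h(w)$. The sum $h(u)+h(v)+h(w)$ is rational in
$J$, hence in $u$. So $h(w)$ is a rational function of $u$ plus a rational
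function of $v$, and the first claim applies.

(ii) Let $F_0F_1(U)F_2(V)$, with $F_1(0)=F_2(0)=1$, be the factorization of a
unit that is also a product $h_1(u)h_2(v)$ of rational functions. Then
$h_1/F_1=F_0F_2/h_2$ is meromorphic on the whole sphere. It is thus rational in
$U$, and its zeros and poles are algebraic in $\tau$. The condition $F_1(0)=1$
fixes its leading coefficient at $0$, so $F_0$, $F_1$ and $F_2$ are algebraic.
Every symmetric rational function $h(w)$ is a product of the required form,
because $h(u)h(v)h(w)$ is rational in $u$. This proves the second claim. The
first follows by applying the same argument to
$$
R(u,v)R(v,u)=\lambda^2\,\frac{\varphi(U)}{\chi(U)}\,\frac{\varphi(V)}{\chi(V)}.\qedhere
$$
\end{proof}

\section{Symmetric functions of $u$, $v$ and $w$}\label{sec:sym}

The permutations of $u,v,w$ preserve $\tau$ and $J$. Write $\ell_1$ and
$\ell_2$ as linear forms,
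$$
\ell_1=(1-a)u+(1-b)v+w,\qquad \ell_2=(1-d)u+(1-c)v+w,
$$
and let $n_i=\ell_i(u,v,w)\,\ell_i(v,w,u)\,\ell_i(w,u,v)$. For a form with
coefficients $\kappa_1,\kappa_2,\kappa_3$, this product equals $S+C\delta$,
where $S$ is a linear combination of $1,J,\tau$, and
\begin{equation}\label{eq:norm}
\begin{aligned}
2C&=(\kappa_1-\kappa_2)(\kappa_2-\kappa_3)(\kappa_1-\kappa_3),\\
2\,[J]S&=\kappa_1(\kappa_2-\kappa_3)^2+\kappa_2(\kappa_3-\kappa_1)^2
+\kappa_3(\kappa_1-\kappa_2)^2 .
\end{aligned}
\end{equation}
We write $n_i=S_i+C_i\delta$ and $\bar n_i=S_i-C_i\delta$, and define
$$
D=C_2n_1-C_1n_2=C_2S_1-C_1S_2=D_0+D_1J+D_2\tau .
$$

\begin{Lemma}\label{lem:cases}
\begin{itemize}
\item[\rm(i)] $D=0$ if and only if one of {\rm(F1)--(F4)} holds.
\item[\rm(ii)] $2D_1=a^3c^3(1-\alpha-\beta)\Gamma$. The determinant of
$\ell_0,\ell_1,\ell_2$ in the basis $1,u,v$ is $-ac\Gamma/(\alpha\beta)$.
\item[\rm(iii)] {\rm(F5)} holds if and only if one of the $n_i$ is a multiple
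of $\delta$ and the other is symmetric.
\item[\rm(iv)] If $\Gamma=0$, then $N$ is algebraic.
\end{itemize}
\end{Lemma}

\begin{proof}
We have $2C_1=ab(b-a)$ and $2C_2=cd(c-d)$. Now $D=0$ if and only if
$C_1=C_2=0$, which is (F1), or $n_1$ and $n_2$ are proportional. By unique
factorization, the latter means that $\ell_1$ is proportional to a cyclic shift
of $\ell_2$. There are three possibilities:
\begin{align}
\ell_1&=\ell_2 &&\iff\quad a=d,\ \ b=c,\label{eq:F2}\\
(1-c)\ell_1&=u+(1-d)v+(1-c)w &&\iff\quad \tfrac1a+\tfrac1c=1,\ \ \alpha+\beta=1,\label{eq:F3}\\
(1-d)\ell_1&=(1-c)u+v+(1-d)w &&\iff\quad \tfrac1b+\tfrac1d=1,\ \ \tfrac1\alpha+\tfrac1\beta=1.\label{eq:F4}
\end{align}
By~\eqref{eq:abcd}, these are (F2), (F3) and (F4) respectively. This proves (i).

From~\eqref{eq:norm} and~\eqref{eq:abcd},
\begin{align*}
\frac{4D_1}{a^3c^3}={}&\beta(1-\beta)\big(2(1-\alpha+\alpha^2)(p+r\alpha)-\alpha(1+\alpha)\big)\\
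&+\alpha(1-\alpha)\big(2(1-\beta+\beta^2)(q+r\beta)-\beta(1+\beta)\big).
\end{align*}
Make this homogeneous in $p,q,r$ using $p+q+r=1$. The coefficients of $p$, $q$
and $r$ are then those of $2(1-\alpha-\beta)\Gamma$. The determinant in (ii) is
$r(ac-bd)-(c-b)/\alpha-(a-d)/\beta$, which~\eqref{eq:abcd} turns into the stated
value.

For (iii), $n_1$ is a multiple of $\delta$ if and only if $\ell_1$ is $w-u$ or
$w-v$. This means that $(a,b)$ is $(2,1)$ or $(1,2)$, that is,
$(\alpha,q)=(1/2,p)$ or $(2,r)$. Also, $C_2=0$ means $\beta=1$. The other case
is symmetric.

Finally, let $\Gamma=0$. If $\ell_1=\ell_2$, then $M=1/\ell_1$ and
Lemma~\ref{lem:alg}(i) applies. Otherwise $\ell_0$ is a linear combination of
$\ell_1$ and $\ell_2$, while $\CT(\ell_1M)=1$ and $\CT(\ell_2M)=\lambda$ are
algebraic.
\end{proof}

When $D\ne0$, the variables $u$ and $v$ can be separated in any polynomial. Let
$\Lambda=\C[J,\tau]$.

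\begin{Lemma}\label{lem:dec}
Assume $D\neq0$. For every $\rho\in\C[u,v]$ there are $f_\rho\in\Lambda[u]$ and
$g_\rho\in\Lambda[v]$ such that $\ell_1f_\rho+\ell_2g_\rho=D\rho$. Hence
\begin{equation}\label{eq:dec}
\rho M=\frac{f_\rho}{D\varphi}+\frac{\lambda g_\rho}{D\chi}.
\end{equation}
If $\deg\rho\le1$, then $f_\rho$ is a constant multiple of $J$ plus a
polynomial in $u$ and $\tau$. If $\rho=1$, this polynomial lies in $\C[u]$ and
has degree at most $2$. The analogous statements hold for $g_\rho$.

On a curve $uvw=\tau\neq0$ on which $D$ is not identically zero, the equation
$\ell_1f(u)+\ell_2g(v)=0$ has no nonzero rational solution.
\end{Lemma}

\begin{proof}
Treat $u,v,w$ as independent, and let $\mathcal S$ be the ring of symmetric
polynomials. The map $(f,g)\mapsto\ell_1f+\ell_2g$ from
$\mathcal S[u]\oplus\mathcal S[v]$ to $\C[u,v,w]$ is a map of free
$\mathcal S$-modules of rank $6$. We use the bases $1,u,u^2$ and $1,v,v^2$ in
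the source, and $1,u,u^2,v,uv,u^2v$ in the target.

Apply the six permutations to $\ell_1f(u)+\ell_2g(v)$. We obtain six linear
forms in the six values $f(u),f(v),f(w),g(u),g(v),g(w)$. Each form involves two
values, and together they link the values in a single cycle. Their determinant
is therefore $\pm(n_1\bar n_2-\bar n_1n_2)=\mp2\delta D$. This proves the last
claim.

The passage from coordinates to values has determinant $\pm\delta^2$ in the
source and $\pm\delta^3$ in the target. So our map has determinant $\pm2D$, and
Cramer's rule gives $f_\rho$ and $g_\rho$. As $D$ is a cubic form, $f_\rho$ is a
form of degree $\deg\rho+2$. On the plane $u+v+w=1$, it is thus a combination of
$1,u,u^2,J$ if $\rho=1$, and of $1,u,u^2,J,\tau$ and $uJ=\tau+u^2-u^3$ if
$\deg\rho=1$.
\end{proof}

\section{Transcendence: integrals on the curves $uvw=\tau$}\label{sec:periods}

\subsection{Preliminary results}

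\begin{Lemma}\label{lem:HS}
Let $F\ne0$ be a quotient of two elements of $\cD$. If $F'/F\in\cD$, then
$F'/F$ is algebraic.
\end{Lemma}

\begin{proof}
Let $\mathcal R$ be the Picard--Vessiot ring over $\C(\tau)$ of an operator
that annihilates $F'/F$ and the numerator and denominator of $F$. Its elements
are D-finite, and it has no proper nonzero ideal stable under
differentiation~\cite[Ch.~1]{PS}. The ideal
$\{h\in\mathcal R: hF\in\mathcal R\}$ is nonzero, and it is stable because
$h'F=(hF)'-(F'/F)hF$. Hence $F\in\mathcal R$, and likewise $1/F\in\mathcal R$.
By a theorem of Harris and Sibuya~\cite{HS}, if $F$ and $1/F$ are both
D-finite, then $F'/F$ is algebraic.
\end{proof}

For $\tau\ne0,1/27$, the projective closure of the curve $uvw=\tau$ is a smooth
cubic. The cyclic shift of $(u,v,w)$ has no fixed point on it. It is therefore
a translation, and preserves the homology class of $\gamma$. Exchanging $u$ and
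$v$ reverses $\gamma$. As residues of rational forms are algebraic in $\tau$, we
have, for any rational function $h$,
\begin{equation}\label{eq:alt}
\oint_\gamma h\,\dd J\equiv\frac16\oint_\gamma\Alt(h)\,\dd J,
\end{equation}
where $\Alt(h)$ is the signed sum of the six permuted versions of $h$.

For a rational $2$-form $\Omega=\dd\tau\wedge\omega$, put
$\Per\Omega=\oint_\gamma\omega$. Modulo algebraic functions, $\Per\Omega$ is
unchanged by a cyclic shift of $\Omega$. By Stokes' formula,
$\frac{\dd}{\dd\tau}\oint_\gamma\omega_0=\Per(\dd\omega_0)$ for a $1$-form
$\omega_0$ holomorphic near $\gamma$, and similarly for other cycles.

We shall detect transcendence at $\tau=1/27$, where the real oval $u,v,w>0$
shrinks to the \emph{centre} $u=v=w=1/3$. Let $\eps=1-27\tau$. Take as
coordinates
$$
\zeta=u+e^{2\pi i/3}v+e^{-2\pi i/3}w,\qquad
\bar\zeta=u+e^{-2\pi i/3}v+e^{2\pi i/3}w,
$$
and define $X,Y$ by $2\zeta^3=X+iY$ and $2\bar\zeta^3=X-iY$. Then
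$$
\eps=3\zeta\bar\zeta-\zeta^3-\bar\zeta^3,\qquad X=3-9J-\eps,\qquad
Y=\pm\sqrt{27}\,\delta,\qquad X^2+Y^2=\tfrac4{27}(X+\eps)^3 .
$$
For small $\eps>0$, we parametrize a complex neighbourhood of the oval by
$X=\xi\cos\theta$, $Y=\xi\sin\theta$. With $\eta=(4\eps/27)^{1/2}$, Lagrange
inversion gives
\begin{equation}\label{eq:xi}
\log\xi=\log(\eps\eta)+\sum_{n\ge1}\frac1n\binom{3n/2}n\eta^n\cos^n\theta .
\end{equation}
The oval is described by $\theta\in[0,6\pi]$, and real lines through the centre
meet it at fixed real values of $\theta$. For a $1$-form $\omega$ invariant
under cyclic shifts, define
$$
\langle\omega\rangle=\frac12\Big(\int_{i}^{i+2\pi}+\int_{-i}^{-i+2\pi}\Big)\,\omega ,
$$
where the integrals are taken along horizontal segments of the $\theta$-plane.

\begin{Lemma}\label{lem:PL}
Let $\omega$ be a $1$-form on the curves $uvw=\tau$, rational in $u,v$ and
invariant under cyclic shifts. Assume that its poles near the centre lie on real
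lines through the centre. If $\oint_\gamma\omega$ is algebraic, then
$\langle\omega\rangle=0$ for all small $\eps>0$.
\end{Lemma}

\begin{proof}
By the Morse lemma, there are local coordinates $z_1=\sqrt3\,\zeta+\cdots$ and
$z_2=\sqrt3\,\bar\zeta+\cdots$ with $z_1z_2=\eps$. On the neck
$|z_1|,|z_2|\le c_0$ of the curve, use the coordinate $z=z_1/\sqrt\eps$. The
positions of the poles of $\omega$ in the neck are holomorphic in $\sqrt\eps$,
and tend to points of the unit circle. Let $\gamma_+$ and $\gamma_-$ be the
circles $|z|=2$ and $|z|=1/2$, so that
$\oint_{\gamma_+}\omega+\oint_{\gamma_-}\omega=6\langle\omega\rangle$.

For small $\tau>0$, the cycle $\gamma$ has intersection number $\pm1$ with the
oval. Continue it towards $\tau=1/27$ along a path close to the real segment,
avoiding the finitely many values where poles collide. Up to sign, multiples of
$\gamma_+$ and small loops around poles, it becomes a cycle $\gamma'$ that
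crosses the neck once, from $z_1=c_0$ to $z_2=c_0$. The part of $\gamma'$
outside the neck can be taken to be a small deformation of a fixed path on the
irreducible curve $\eps=0$. Its contribution is single-valued in $\eps$.

Inside the neck, let $\gamma'$ go from $z=c_0/\sqrt\eps$ to $2$, then along a
fixed path to $1/2$, and then to $\sqrt\eps/c_0$. When $\sqrt\eps$ makes one
turn around $0$, the first piece gains $\gamma_+$ and the last gains
$\gamma_-$. The integrals over $\gamma_\pm$ are unchanged, and the residues have
finitely many branches. After $n$ turns, $\oint_\gamma\omega$ has thus changed
by $\pm6n\langle\omega\rangle$ plus a term periodic in $n$. An algebraic
function has finitely many branches, so $\langle\omega\rangle=0$.
\end{proof}

\subsection{Four transcendental integrals}

\begin{Proposition}\label{prop:trans}
The following functions of $\tau$ are transcendental:
\begin{itemize}
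\item[\rm(a)] $\Per(\dlog R\wedge\dlog D)$, if $D_1\ne0$ and {\rm(F5)} does not hold;
\item[\rm(b)] $\Per(\dlog R\wedge\dd J)$, if $D_1=0$ and $D\ne0$;
\item[\rm(c)] $\oint_\gamma\delta\,\dd J$;
\item[\rm(d)] $\oint_\gamma\dd J/n_2$, if $C_2\ne0$.
\end{itemize}
\end{Proposition}

\begin{proof}
Write $n_i=A_i(\eps)+\mathsf b_iX+\mathsf c_iY$. The real constants
$\mathsf c_i$ and $\mathsf b_1\mathsf c_2-\mathsf b_2\mathsf c_1$ are nonzero
multiples of $C_i$ and $D_1$. Call $n_i$ \emph{central} if the line $\ell_i=0$
contains the centre. In that case $\ell_i$ is a combination of $\zeta$ and
$\bar\zeta$, so $A_i=0$, and we rescale $n_i$ to $\xi\cos(\theta-\theta_i)$
with $\theta_i$ real. Otherwise $A_i(0)\ne0$.

We need a few evaluations of $\langle\cdot\rangle$. On the paths of
integration, $X$ and $Y$ are $O(\eps^{3/2})$. The image of the oval in the
$(X,Y)$-plane bounds a region $\mathcal O$ of area
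$$
\langle X\,\dd Y\rangle=-\langle Y\,\dd X\rangle\sim4\pi\eps^3/27 .
$$
Let $h$ be $2\pi$-periodic and holomorphic in the strip
$|\mathrm{Im}\,\theta|\le1$. Expanding the tangent on each of the two paths
gives
\begin{equation}\label{eq:tan}
\big\langle h\,\dlog\cos(\theta-\theta_1)\big\rangle
=2\sum_{n\ge1}(-1)^n\int_0^{2\pi}h(\theta)\sin\big(2n(\theta-\theta_1)\big)\,\dd\theta .
\end{equation}
Suppose that $n_1$ is central, and let $Y_1=\xi\sin(\theta-\theta_1)$.
By~\eqref{eq:xi}, $\xi=\eps\eta\,(1+\frac32\eta\cos\theta+O(\eps))$.
Hence~\eqref{eq:tan} gives
\begin{equation}\label{eq:eps2}
\langle\dlog n_1\rangle=0,\qquad
\langle Y_1\dlog n_1\rangle=-\frac{4\pi}9\,\eps^2\cos\theta_1+O(\eps^{5/2}).
\end{equation}
(The terms $\dlog\xi$ and $\dlog\cos(\theta-\theta_1)$ each contribute half of
the main term.) Finally, the symmetry $\theta\mapsto-\theta$ shows that
\begin{equation}\label{eq:even}
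\langle h(X,Y)\dlog Y\rangle=0\quad\text{if $h$ is even in $Y$.}
\end{equation}

\medskip\noindent
(a) The sum of the three cyclic shifts of $\dlog R\wedge\dlog D$ is
$$
\dlog(n_2/n_1)\wedge\dlog D=\dlog n_2\wedge\dlog n_1,
$$
because $D/n_1$ is a function of $n_2/n_1$. By Lemma~\ref{lem:PL} and Stokes'
formula, it suffices to find a primitive $\omega_0$ of this $2$-form such that
$\Theta=\langle\omega_0\rangle$ is not constant in $\eps$. Up to exchanging
$n_1$ and $n_2$, there are three cases.

\emph{Neither $n_i$ is central.} Take $\omega_0=\log n_2\,\dlog n_1$. Then
$$
\Theta=(\mathsf b_2\mathsf c_1-\mathsf b_1\mathsf c_2)
\iint_{\mathcal O}\frac{\dd X\,\dd Y}{n_1n_2},
$$
which has exact order $\eps^3$.

\emph{Only $n_1$ is central.} Take the same $\omega_0$, and write
$n_2=A_2+\mathsf b\,n_1+\mathsf c\,Y_1$. Here $\mathsf c\ne0$ since $D_1\ne0$.
Expanding the logarithm gives
$\Theta=(\mathsf c/A_2)\langle Y_1\dlog n_1\rangle+O(\eps^3)$.
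By~\eqref{eq:eps2}, this has exact order $\eps^2$ unless $n_1=\pm Y$. If
$n_1=\pm Y$, then by~\eqref{eq:even} only the part of $\log n_2$ that is odd in
$Y$ contributes, and
$$
\Theta=-\frac{\mathsf b_2\mathsf c_2}{A_2^2}\,\langle X\,\dd Y\rangle+O(\eps^{9/2}).
$$
Now $\mathsf b_2\ne0$ because $D_1\ne0$, and $\mathsf c_2\ne0$ because (F5) is
excluded. So $\Theta$ has exact order $\eps^3$.

\emph{Both are central.} Then $\theta_1\ne\theta_2$ modulo $\pi$, and we take
$\omega_0=\log\xi\,\dlog(n_1/n_2)$. By~\eqref{eq:xi} and~\eqref{eq:tan},
$\Theta$ is a power series in $\eta$. Its coefficients of $\eta^2$ and $\eta^4$
both vanish only if
$$
\sin2\theta_1=\sin2\theta_2\quad\text{and}\quad\sin4\theta_1=\sin4\theta_2 .
$$
The first equality forces $\cos2\theta_1\ne\cos2\theta_2$, and the second then
gives $\sin2\theta_1=\sin2\theta_2=0$. So $n_1$ and $n_2$ are $\pm X$ and
$\pm Y$ in some order. This implies (F5), which is excluded.

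\medskip\noindent
(b) In the same way, it suffices to show that
$\Theta=\langle X\dlog(n_1/n_2)\rangle$ is not constant. The $n_i$ are not both
central, since otherwise $D_1=0$ would imply $D=0$. If neither is central,
$\Theta$ is a nonzero constant times
$D\iint_{\mathcal O}\dd X\,\dd Y/(n_1n_2)$. As $D$ is a nonzero polynomial in
$\tau$, this is nonzero and tends to $0$.

Suppose that only $n_1$ is central. Then $\sin\theta_1\ne0$, for otherwise
$\mathsf c_1=\mathsf c_2=0$ and $D=0$. Since
$X=n_1\cos\theta_1-Y_1\sin\theta_1$, we have
$$
\langle X\dlog n_1\rangle=\frac{4\pi}9\eps^2\sin\theta_1\cos\theta_1+O(\eps^{5/2}),
\qquad
\langle X\dlog n_2\rangle=\frac{\mathsf c_2}{A_2}\langle X\,\dd Y\rangle+O(\eps^{9/2}).
$$
Thus $\Theta$ has exact order $\eps^2$ unless $n_1=\pm Y$. In that case the
first bracket vanishes by~\eqref{eq:even}. Moreover $\mathsf c_2\ne0$, because
(F5) implies $D_1\ne0$ by Lemma~\ref{lem:cases}(ii). So $\Theta$ has exact
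order $\eps^3$.

\medskip\noindent
(c) This follows from Lemma~\ref{lem:PL} and $\langle Y\,\dd X\rangle\ne0$.

\medskip\noindent
(d) If $n_2$ is not central, then
$\langle\dd X/n_2\rangle\sim\mathsf c_2\langle X\,\dd Y\rangle/A_2^2$. If it is
central, then $\langle\dd X/n_2\rangle$ tends to $-2\pi\sin\theta_2$. Both are
nonzero when $C_2\ne0$, and Lemma~\ref{lem:PL} applies.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{The case $D=0$}\label{sec:D0}

We show that $M$ and $N$ are algebraic in each of the families (F1)--(F4). By
Corollary~\ref{cor:DF}, $P$ and all the $G_{s,e}$ are then D-finite. We also
decide whether $P$ and $G_{0,0}$ are algebraic. Recall that
$H_{0,0}=r\CT(M)/N$.

\paragraph{Family (F2).}
By~\eqref{eq:F2}, $M=1/\ell_1$ is rational. By Lemma~\ref{lem:alg}(i), $Q$ and
$N$ are algebraic, and so is $P$.

\paragraph{Family (F1).}
Here $R$ is symmetric in $u,v$ and $\Gamma=0$, so $M$ and $N$ are algebraic. If
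$p=q$, we are in (F2). If $p\ne q$, it is proved in~\cite[Section~4]{BM} that
$G_{0,0}$ is algebraic and $P$ is transcendental.

\paragraph{Family (F3).}
Let $m=u+(1-c)v+(1-d)w$. By~\eqref{eq:F3}, $m\ell_1$ is symmetric in $v,w$, and
$m\ell_2$ is symmetric in $u,w$. More precisely,
$$
m\ell_1\in\frac{(c-d)^2}{1-c}J+\C[u],\qquad m\ell_2\in d^2J+\C[v].
$$
So $M$ is algebraic by Lemma~\ref{lem:alg}(ii). The function
$T=m/M=m\ell_1\varphi=m\ell_2\chi/\lambda$ is meromorphic on the sphere, with
poles only at $U=0$ and $V=0$. Hence $T=T_0+T_1U+T_2V$ with algebraic
coefficients, where $T_1=d^2/\lambda$ and $T_2=(c-d)^2/(1-c)$. Since $c>1$, we
have $T_1\ne T_2$.

The quadratic polynomials are spanned by $1,u,u^2,v,v^2,J$. So if $\rho$ is
linear, $\rho M=\rho m/T$ is a sum of two algebraic functions, each meromorphic
on one disc. By Lemma~\ref{lem:alg}(i), $N$ and $\CT M$ are algebraic, and so
is $G_{0,0}$.

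Now let $\bar T=T_0+T_1V+T_2U$. The product $T\bar T$ is a polynomial in $J$
with algebraic coefficients. If $P$ were algebraic, then
$\CT(u^2T\bar TM)=\CT(u^2m\bar T)$ would be algebraic too. But
$\Alt(u^2m)=(d-c)\delta$, so Lemma~\ref{lem:alg}(i), \eqref{eq:CT}
and~\eqref{eq:alt} give
$$
\CT(u^2m\bar T)\equiv\frac{T_2-T_1}2\,\CT\big((U-V)u^2m\big)
\equiv\frac{(T_2-T_1)(d-c)}{24\pi i}\oint_\gamma\delta\,\dd J .
$$
As $d\ne c$, this is transcendental by Proposition~\ref{prop:trans}(c). Hence
$P$ is transcendental.

\paragraph{Family (F4).}
Here $\Gamma=0$, so $N$ is algebraic. Let $m=(1-d)u+v+(1-c)w$.
By~\eqref{eq:F4},
$$
m\ell_2\in c^2J+\C[u],\qquad m\ell_1\in\frac{(c-d)^2}{1-d}J+\C[v].
$$
As above, $M$ is algebraic and $m\ell_1\ell_2M=T_0+T_1U+T_2V$, now with
$T_1=\lambda(c-d)^2/(1-d)$ and $T_2=c^2$. Since $d>1$, we have $T_1\ne T_2$,
and
$$
\CT M\equiv\frac{T_1-T_2}{4\pi i}\oint_\gamma\frac{\dd J}{m\ell_1\ell_2}.
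$$
The forms $m$, $(1-d)\ell_1$ and $\ell_2$ are three of the six linear factors
of $n_2\bar n_2$. The product of the other three is
$$
\big(u+(1-d)v+(1-c)w\big)\big(u+(1-c)v+(1-d)w\big)\big((1-c)u+(1-d)v+w\big).
$$
The first two factors multiply to an element of
$(c^2-cd+d^2)u^2+\Lambda u+\Lambda$. So the image of this product under $\Alt$
is $-d(c^2-cd+d^2)\delta$. Since $C_2\ne0$, it follows that
$\Alt(1/(m\ell_1\ell_2))$ is a nonzero constant multiple of
$\Alt(1/n_2)=-6C_2\delta/(n_2\bar n_2)$. By~\eqref{eq:alt} and
Proposition~\ref{prop:trans}(d), $\CT M$ is transcendental. Hence so are
$G_{0,0}$ and $P$.

\subsection{D-algebraicity, and the family (F5)}\label{sec:DA}

Assume $D\ne0$, and let
$$
\Pi(x)=(1-xu)(1-xv)(1-xw)=1-x+x^2J-x^3\tau .
$$
The sum $\sum_{i,j}\rho_{(i,j)}x^iy^j$ has the form $\rho/(\Pi(x)\Pi(y))$, with
$\rho$ a polynomial in $u,v,x,y$. By Theorem~\ref{thm:sol} and~\eqref{eq:dec},
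$$
N\sum_{i,j}H_{0,(i,j)}x^iy^j
=\CT\frac{f_\rho}{D\,\Pi(x)\Pi(y)\,\varphi}
+\lambda\CT\frac{g_\rho}{D\,\Pi(x)\Pi(y)\,\chi}.
$$
We evaluate the first term by residues in the $U$-disc, and the second by
residues in the $V$-disc. The poles are algebraic in $x,y,\tau$. So the result
is a finite linear combination, with algebraic coefficients, of values of
$1/\varphi$, $1/\chi$ and their derivatives at algebraic points. The same holds
for $N$. Since $\varphi$ and $\chi$ are exponentials of D-finite series, $P$ is
D-algebraic.

In the family (F5), one of $\ell_1,\ell_2$ is symmetric in $u,v$. The square of
the other is $(w-u)^2=(1-v)^2-4\tau/v$ or $(w-v)^2=(1-u)^2-4\tau/u$. By
Lemma~\ref{lem:alg}(ii), $\varphi$, $\chi$ and $M$ are algebraic. As $D\ne0$,
the above evaluation shows that $N$ and $P$ are algebraic. All the $G_{s,e}$
are D-finite by Corollary~\ref{cor:DF}.

\subsection{The case $D\ne0$, $D_1=0$}\label{sec:add}

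By Lemma~\ref{lem:cases}, this is the case where $\Gamma=0$ but none of
(F1)--(F5) holds. In particular $N$ is algebraic. Since $D\in\C[\tau]$,
Eq.~\eqref{eq:dec} shows that every coefficient of $\rho M$ is a finite sum of
elements of $\cD$. By Corollary~\ref{cor:DF}, all the $G_{s,e}$ are D-finite.

By~\eqref{eq:CT} and~\eqref{eq:WH},
$$
\frac1{2\pi i}\oint_\gamma\log R\,\dd J=-\nu(\varphi_1+\chi_1),
$$
and $\varphi_1\equiv\chi_1$ by Lemma~\ref{lem:alg}(ii). So
Proposition~\ref{prop:trans}(b) shows that
\begin{equation}\label{eq:phi1}
(\nu\varphi_1)'\ \text{ is transcendental.}
\end{equation}

\paragraph{The return series is transcendental.}
Take $\rho=1$ in Lemma~\ref{lem:dec}, and write $f_\rho=\kappa_1J+\hat f(u)$ and
$g_\rho=\kappa_2J+\hat g(v)$. Put $\sigma=\kappa_1\ell_1+\kappa_2\ell_2$. Since
$J=\mu+U+V$, Eq.~\eqref{eq:dec} gives
$$
D\CT M\equiv-(\kappa_1+\lambda\kappa_2)\,\nu\varphi_1=-\CT(\sigma M)\,\nu\varphi_1 .
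$$
By~\eqref{eq:phi1}, it suffices to prove that $\CT(\sigma M)\ne0$. We use the
identity
\begin{equation}\label{eq:sigma}
\sigma J+\ell_1\hat f+\ell_2\hat g=D_0+D_2\tau .
\end{equation}
Let $\sigma_u,\sigma_v$ be the coefficients of $u,v$ in $\sigma$, and let
$\hat f_2,\hat g_2$ be the coefficients of degree $2$ in $\hat f,\hat g$. The
cubic terms of~\eqref{eq:sigma} give
$$
\sigma_u=-a\hat f_2,\qquad\sigma_v=-c\hat g_2,\qquad
b\hat f_2=d\hat g_2=D_2-\sigma_u-\sigma_v .
$$
Thus $\alpha\sigma_u=\beta\sigma_v$, so $\sigma$ is a linear combination of $1$
and $\ell_0$. As $H_{0,0}=r\CT(M)/\CT(\ell_0M)$ is not constant,
$\CT(\sigma M)$ can vanish only if $\sigma=0$.

Suppose $\sigma=0$. Then $\hat f_2=\hat g_2=D_2=0$, and the terms $u^2$ and
$v^2$ in~\eqref{eq:sigma} show that $\hat f$ and $\hat g$ are constant. Since
$D_0\neq0$, the span of $\ell_1$ and $\ell_2$ contains $1$. It also contains
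$\ell_0$, so $\ell_1$ and $\ell_2$ are combinations of $1$ and $\ell_0$. This
forces $\alpha=\beta=1$, a contradiction.

\paragraph{The series $P$ is not D-finite.}
Suppose that it is. Then $Q$ is D-finite. For $z\in\C$, expand the algebraic
series $\ell_1/(1-zV)$ as $\sum h_{ij}u^iv^j$. Then
$$
\frac1{\varphi(z\nu)}=\CT\frac{\ell_1M}{1-zV}=\sum_{i,j}h_{ij}\,[x^iy^j]Q .
$$
The right-hand side is a Hadamard product in $x,y$, evaluated at $x=y=1$. It is
therefore D-finite. By Lemma~\ref{lem:HS}, the series
$$
K(z,\tau)=\frac1z\,\frac{\partial}{\partial\tau}\log\varphi(z\nu)\in\C[z][[\tau]]
$$
is algebraic in $\tau$ for each $z\ne0$. As $\C$ is uncountable, there is an $n$
such that the series $\tau^iK^j$, with $0\le i,j\le n$, are linearly dependent
for infinitely many $z$. Dependence is expressed by the vanishing of minors,
which are polynomials in $z$, so it holds at $z=0$ as well. Hence
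$K(0,\tau)=(\nu\varphi_1)'$ is algebraic, contradicting~\eqref{eq:phi1}.

\subsection{The case $D_1\ne0$}\label{sec:mult}

Now $\Gamma\ne0$ and $\alpha+\beta\ne1$. We assume that (F5) does not hold, and
prove that no $H_{s,e}$ is D-finite. This implies that $P$ is not D-finite.

\paragraph{Step 1: the series $N$.}
Let $f^*=f_{\ell_0}/D$ and $g^*=g_{\ell_0}/D$. As a rational function of $u$,
$f^*$ is a polynomial in $u$ and $\tau$ divided by $uD=D_1\tau+O(u)$. So its
Taylor coefficients at $u=0$ are Laurent polynomials in $\tau$. By
Lemma~\ref{lem:dec}, $f^*(0)$ does not depend on $\tau$. The same holds for
$g^*$.

These functions can be computed at $\tau=pqr$. We have
$\ell_1=a(p-u)+b(r-v)$ and $\ell_2=c(q-v)+d(r-u)$, from which
$$
\ell_0+\frac{\ell_1u}{b(p-u)}+\frac{\ell_2v}{d(q-v)}=\frac{pqr-\tau}{(p-u)(q-v)} .
$$
By the last claim of Lemma~\ref{lem:dec},
\begin{equation}\label{eq:special}
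-bf^*=\frac u{p-u}\quad\text{and}\quad-d\,g^*=\frac v{q-v}\qquad\text{when }\tau=pqr .
\end{equation}
In particular, $f^*(0)=g^*(0)=0$ for all $\tau$.

On the sphere, $D=D_0+D_2\tau+D_1(\mu+U+V)$ has two zeros. Their product is
$\nu$, so they can be written $U=U_*$ and $V=U_*$, where $U_*$ is algebraic and
tends to $0$ with $\tau$. They are distinct, because $\mu\pm2\sqrt\nu$ is not a
polynomial in $\tau$. Choose $\gamma$ so that it separates them, with $U=U_*$
on the same side as $U=0$. Take constant terms in~\eqref{eq:dec} with
$\rho=\ell_0$. There is no residue at $U=0$ or $V=0$, so $N$ is a combination
of $1/\varphi(U_*)$ and $1/\chi(U_*)$ with algebraic coefficients. By
Lemma~\ref{lem:alg}(ii),
\begin{equation}\label{eq:Nphi}
N\varphi(U_*)\ \text{ and }\ N\chi(U_*)\ \text{ are algebraic and nonzero.}
\end{equation}
Hence $N'/N\in\cD$. The residue theorem also gives
$$
\log\varphi(U_*)+\log\chi(U_*)=\frac1{2\pi i}\oint_\gamma\log R\,\dlog D .
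$$
So $N'/N$ is transcendental by Proposition~\ref{prop:trans}(a). By
Lemma~\ref{lem:HS}, \emph{$N$ is not a quotient of elements of $\cD$.}

\paragraph{Step 2: walks starting at the origin.}
We claim that
\begin{equation}\label{eq:red}
\rho_e=\ell_1\tilde f+\ell_2\tilde g+B\ell_0\qquad\text{for some }
\tilde f\in\Lambda[u],\ \tilde g\in\Lambda[v],\ B\in\C[\tau].
\end{equation}
Consider the $\Lambda$-module
$\ell_1\Lambda[u]+\ell_2\Lambda[v]+\ell_0\Lambda$. Since $\Gamma\ne0$, it
contains all linear polynomials. The quadratic parts of $u\ell_1$, $v\ell_2$
and $J$ have determinant $\pm ac(\alpha+\beta-1)\ne0$, so it contains all
quadratic polynomials. It then contains $u^3=u^2-uJ+\tau$ and
$bu^2v=u^2-au^3-u^2\ell_1$. Thus it contains a basis of $\C[u,v]$ over
$\Lambda$. Finally, Lemma~\ref{lem:dec} allows us to reduce the coefficient of
$\ell_0$ modulo $D$, which eliminates $J$. This proves~\eqref{eq:red}.

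Multiplying~\eqref{eq:red} by $M$ and taking constant terms, we find
\begin{equation}\label{eq:LN}
H_{0,e}=B+\frac LN,\qquad
L=\CT(\tilde f/\varphi)+\lambda\CT(\tilde g/\chi)\in\cD .
\end{equation}
There are infinitely many walks from $0$ to $e$, all of positive weight. So
$H_{0,e}$ is not a polynomial, and $L\ne0$. By Step~1, $H_{0,e}\notin\cD$.

\paragraph{Step 3: arbitrary starting points.}
Combine~\eqref{eq:main}, \eqref{eq:red}, \eqref{eq:LN} and
$\ell_0=\ell_1f^*+\ell_2g^*$. After multiplication by $M$, we obtain
$$
\Phi:=\frac{f-\tilde f+(L/N)f^*}\varphi
=-\lambda\,\frac{g-\tilde g+(L/N)g^*}\chi .
$$
Thus $\Phi$ is meromorphic on the sphere, hence rational in $U$. Its poles lie
at $U=0$, at $V=0$ and at the two zeros of $D$. The last two are at most
simple, and by~\eqref{eq:Nphi} their residues are algebraic multiples of $L$.
Since $f$ and $f^*$ vanish at $u=0$, the terms of order $\le0$ in the expansion
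of $\Phi$ at $U=0$ are those of $-\tilde f/\varphi$. Their coefficients are in
$\cD$, and the same holds at $V=0$. So the whole partial fraction expansion of
$\Phi$ has coefficients in $\cD$.

Now expand $f=\tilde f+\varphi\Phi-(H_{0,e}-B)f^*$ in $u$, and do the same for
$g$. For $s$ on the axes, this gives
\begin{equation}\label{eq:rank1}
H_{s,e}-h_sH_{0,e}\in\cD,
\end{equation}
where $h_0=1$, $h_{(i,0)}=-b[u^i]f^*$ and $h_{(0,j)}=-d\,[v^j]g^*$.
Reading~\eqref{eq:rec} backwards extends~\eqref{eq:rank1} to all states $s$.
The $h_s$ are then the Laurent polynomials in $\tau$ obtained from the above
values by the homogeneous form of~\eqref{eq:rec}.

When $\tau=pqr$, the numbers $p^{-i}q^{-j}$ satisfy this homogeneous system. By
\eqref{eq:special}, they agree with $h_{(i,j)}$ on the axes, and hence
everywhere. So no $h_s$ is the zero polynomial. By~\eqref{eq:rank1} and Step~2,
$H_{s,e}\notin\cD$.

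\medskip
Sections~\ref{sec:D0}--\ref{sec:mult} cover all values of the parameters.
Theorems~\ref{thm:complete} and~\ref{thm:point} are proved.\qed

\section{Comments on the solution}

\paragraph{The role of symmetry.}
In the family (F2), the law is algebraic because $\ell_1=\ell_2$, that is,
$$
\frac{p'}p=\frac{r''}r\qquad\text{and}\qquad\frac{q''}q=\frac{r'}r .
$$
Within (F1), this condition reduces to $p=q$, the symmetry found in~\cite{BM}.
In general no symmetry is needed. Whenever $r<\min(p,q)$ or $r>\max(p,q)$, the
choice $\alpha=1/\beta=(p-r)/(q-r)$ gives a chain with an algebraic law.

\paragraph{Other weights.}
Theorem~\ref{thm:sol} does not use the fact that the weights come from
probabilities. If all weights are $1$, including the one at the origin, then
$\ell_0=\ell_1=\ell_2=w$. Walks from $0$ to $(i,j)$ are then counted by
$\CT(u^iv^j/w)$, and Lemma~\ref{lem:alg}(i) gives back the algebraicity of
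Kreweras' model.

\paragraph{A remaining question.}
Theorem~\ref{thm:point} decides D-finiteness for every pair of states, but it
decides algebraicity only for $s=e=0$. When the series $G_{s,e}$ are D-finite,
we have not determined in general which of the others are algebraic.

\end{document}
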